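\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\title[Differential equations on varieties of general type]{The numerical dimension of differential equations on varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The canonical class of a foliation on a surface of general type has numerical dimension one or two. We show that for an algebraic differential equation of any order $r$ on such a surface the only possible values are $r$ and $r+1$, and we prove a corresponding bound in every dimension. The singularities of the equation are arbitrary.
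\end{abstract}
\maketitle

\section{Introduction}

By the work of Green and Griffiths \cite{GG}, every entire curve on a surface of general type satisfies an algebraic differential equation. The method of jet differentials produces further equations when the canonical class of the first one is big \cite{Dem}. Diverio and Rousseau \cite{DR} showed that this condition is a real obstruction: one foliation by curves with non-big canonical class forces the Green--Griffiths locus to be the whole variety. This raises the problem of describing the equations whose canonical class is not big, and first of all of deciding how far from big it can be.

In order one the answer is contained in the Brunella--McQuillan classification \cite{Bru03,McQ}. The numerical dimension is one, and the foliation is birational to an isotrivial fibration or a Hilbert modular foliation. Here we determine the numerical dimension in every order. We work over $\C$.

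Let $X$ be a smooth projective variety. A \emph{differential equation on $X$} consists of a smooth projective variety $Z$, a foliation by curves $\F$ on $Z$, and a surjective morphism $\pi\colon Z\to X$ not contracting the general leaf, subject to the following condition. If $x\in\C(X)$ is non-constant on the general leaf and $\partial=d/dx$ is the derivation along $\F$, then $\C(Z)$ is finite over the field generated by all $\partial^kg$, with $g\in\C(X)$ and $k\ge0$.

On a surface, an irreducible relation $Q(y',\dots,y^{(r)})=0$ of order $r$ with coefficients in $\C(X)$ gives such a triple, with $\dim Z=r+1$. We denote by $\nu$ the numerical dimension of \cite{BDPP}.

\begin{theorem}\label{thm:surf}
Let $(Z,\F,\pi)$ be a differential equation of order $r$ on a surface of general type. If $K_\F$ is not big, then
\[
\nu(K_\F)=r,
\]
and the movable curve classes $\gamma$ on $Z$ with $K_\F\cdot\gamma=0$ form a single ray.
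\end{theorem}

Thus at most one dimension of positivity is lost, however large the order. The statement holds on every smooth model of the equation. It settles only the numerical part of the problem above: for $r\ge2$ we do not classify the equations with $\nu(K_\F)=r$.

The first assertion is the two-dimensional case of the following result.

\begin{theorem}\label{thm:main}
Let $(Z,\F,\pi)$ be a differential equation on a smooth projective variety $X$ of general type. Then
\[
\nu(K_\F)\ \ge\ \dim Z-\dim X+1 .
\]
\end{theorem}

Equality occurs for every value of $\dim X$; see \S\ref{sec:remarks}.

\subsection{General strategy of the proof}
Put $N=\dim X$, and let $P$ be the positive part of the divisorial Zariski decomposition of $K_\F$. Contracting a rational $N$-form on $X$ with $\partial$ gives an $(N-1)$-form $\theta$ on $Z$. Suppose first that $K_\F$ is nef. Wronskians of pluricanonical forms show that a multiple of the divisor of $\theta$ dominates $\Lambda-cK_\F$, with $\Lambda$ big and nef. By Bogomolov--Sommese vanishing, this difference is not big on a general complete intersection of dimension $N$, and the theorem follows.

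In general one must replace $K_\F$ by $P$, that is, prove that the Wronskians vanish along the negative part to the expected order. This is Proposition~\ref{prop:key}. Poletsky discs detect the negative part. Brunella's convexity theorem provides a well-controlled time coordinate on the leaves along such a disc. In the limit we obtain a large meromorphic disc in $X$ over a non-archimedean field, to which we apply a Schwarz lemma.

\subsection{Related results}
Pseudo-effectivity of $K_\F$ for foliations without a covering family of rational leaves goes back to Miyaoka and Bogomolov--McQuillan; see \cite[Thm.~1.1]{Bru10}. When the leaves are algebraic, Theorem~\ref{thm:main} reflects the classical fact that a covering family of mutually isomorphic curves on $X$ has dimension at most $N-1$. Our Schwarz lemma is modelled on the use of pluricanonical forms by Kobayashi and Ochiai \cite{KO}.

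Guo, Hou and Xie \cite{GHX} have recently proved the Green--Griffiths--Lang conjecture for surfaces, using the finiteness of rational and elliptic curves that follows from \cite{OAI}. They study the same foliated varieties $Z$, and both Brunella's covering tubes and the Jacobian of a transverse variation appear in their argument. Their concern is a measured family of parabolic leaves, whereas ours is the class $K_\F$ of an arbitrary equation. We use no result of these two papers, and no reduction of singularities of foliations.

\section{Preliminaries}

The case $N=1$ is clear, so we assume $n:=\dim Z\ge N\ge2$. A \emph{model} is a smooth projective variety with a birational morphism to $Z$. Divisors are identified with their pullbacks, and $D(E)$ is the coefficient of a prime divisor $E$ in $D$.

\subsection{Positive parts and numerical dimension}
We refer to \cite[Chap.~III]{Nak} and \cite{BDPP,BFJ}. Let $A$ be ample on $Z$. On each model, a pseudo-effective divisor $D$ decomposes as
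\[
D=P_\sigma(D)+\sum_E\sigma_E(D)\,E .
\]
The sum is finite, $\sigma_E(D)$ depends only on the valuation $\ord_E$, and $P_\sigma(D)$ lies in the closed movable cone. Moreover $\sigma_E(D+\varepsilon A)$ increases to $\sigma_E(D)$ as $\varepsilon\to0$. If $D$ is big, every closed positive current in its class has generic Lelong number at least $\sigma_E(D)$ along $E$ \cite{Bou}.

For a big $\mathbb Q$-divisor $D$ and $q$ sufficiently divisible, let $qM_q$ be the free part of $|qD|$ on a suitable model. The divisors $M_q$ increase with divisibility, and their images on any fixed model converge to $P_\sigma(D)$. For $\Lambda$ big and nef, put
\[
s_i(D,\Lambda)=\sup_q\,M_q^i\cdot\Lambda^{n-i}.
\]
Products of nef divisors are monotone under effective differences, so
\begin{equation}\label{eq:mono}
P_\sigma(D)\cdot M_q^i\cdot\Lambda^{n-i-1}\le s_{i+1}(D,\Lambda).
\end{equation}
For $D$ pseudo-effective, $\nu(D)$ is the largest $i$ with $\inf_{\varepsilon>0}s_i(D+\varepsilon A,A)>0$.

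We need the following form of Siu's inequality.

\begin{lemma}\label{lem:siu}
Let $\Lambda$ be a nef divisor on a smooth projective $N$-fold, let $|Q|$ be a non-empty linear system without fixed components, and let $c>0$ be rational. If $\Lambda^N>Nc\,\Lambda^{N-1}\cdot Q$, then $\Lambda-cQ$ is big.
\end{lemma}

\begin{proof}
Require a section of $q\Lambda$ to vanish on $qc$ general members of $|Q|$. These have no common components. By semicontinuity, each imposes at most $(\Lambda^{N-1}\cdot Q)\,q^{N-1}/(N-1)!+O(q^{N-2})$ conditions, with a uniform error. On the other hand, $h^0(q\Lambda)=\Lambda^Nq^N/N!+O(q^{N-1})$.
\end{proof}

\subsection{Covering tubes}
Let $Y$ be a compact connected K\"ahler manifold with a foliation by curves whose very general leaf is not contained in a rational curve. Let $T$ be an embedded polydisc transversal in the regular locus. Brunella \cite[\S4]{Bru10} constructs a complex manifold $U_T$, a submersion $U_T\to T$ with a marked section, and a meromorphic map $\Pi\colon U_T\dashrightarrow Y$.

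The fibres of $U_T$ are copies of $\D$ or $\C$. They are the universal covers of the leaves, where certain punctures of the leaves have been filled in, possibly by orbifold points. Away from the points over these punctures, $\Pi$ is a local biholomorphism. For a closed disc $S\subset T$, write $U_S$ and $\partial U_S$ for the preimages of $S$ and $\partial S$.

\begin{theorem}[{\cite[\S5]{Bru10}}]\label{thm:bru}
Let $S\subset T$ be a closed disc, embedded holomorphically up to the boundary. Assume that
\begin{enumerate}
\item[(a)] the indeterminacy locus of $\Pi$ meets $U_S$ in a discrete set disjoint from $\partial U_S$;
\item[(b)] every fibre over $\partial S$ has infinite area.
\end{enumerate}
Then every compact subset of $\partial U_S$ lies in a relatively compact domain $\Omega\subset U_S$ with the following properties. It contains the marked section and meets each fibre in a disc. It is bounded by a real analytic Levi-flat hypersurface, foliated by a circle of holomorphic sections over $S$.
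\end{theorem}

\subsection{Analytic discs}
Let $Z^\circ$ be the regular locus of $\F$. A \emph{disc} is a holomorphic map $h$ from a neighbourhood of $\overline\D$ to $Z^\circ$. We write $\oint$ for the mean over the unit circle. For a Hermitian line bundle $L$ and a nowhere vanishing holomorphic section $\lambda$ of $h^*L^{-1}$, set
\[
T_h(L)=\oint\log\|\lambda\|-\log\|\lambda(0)\|.
\]
This is independent of $\lambda$, additive in $L$, and non-negative if $L$ has positive curvature. Every holomorphic section $g$ of $h^*L$ satisfies
\begin{equation}\label{eq:jensen}
\log\|g(0)\|\le T_h(L)+\oint\log\|g\|.
\end{equation}

\begin{lemma}\label{lem:pol}
Let $L$ be big, and let $E=\{z=0\}$ be a prime divisor on a model. Near a general point of $E$ there is a constant $C$ such that every $p\notin E$ is the centre of a disc $h$ with
\[
T_h(L)\le\sigma_E(L)\log|z(p)|+C .
\]
\end{lemma}

\begin{proof}
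Put $\varphi(p)=\inf_{h(0)=p}T_h(L)\le0$. On the complement of the zero section in $L^{-1}|_{Z^\circ}$, the function $\log\|\cdot\|+\varphi$ is the infimum of the boundary means of $\log\|\cdot\|$ over analytic discs with given centre. By the Poletsky--Rosay theorem \cite{Ros}, such an envelope on a connected complex manifold is plurisubharmonic or identically $-\infty$.

In the second case we are done. In the first, $\varphi$ is bounded above, so it extends to $Z$ and defines a closed positive current in $c_1(L)$. Its pullback has Lelong number at least $\sigma_E(L)$ along $E$. Hence $\varphi\le\sigma_E(L)\log|z|+O(1)$.
\end{proof}

\section{Wronskians and the Zariski decomposition of $K_\F$}

We keep the setting of Theorem~\ref{thm:main}. As $X$ is not uniruled, the leaves contained in rational curves lie in a countable union of proper subvarieties of $Z$. In particular $K_\F$ is pseudo-effective \cite[Thm.~1.1]{Bru10}. We represent it by the divisor $-\operatorname{div}\partial$, and on each model we put $P=P_\sigma(K_\F)$.

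Fix a transcendence basis $x_1,\dots,x_N$ of $\C(X)$ and set
\[
\theta=i_\partial\,\pi^*(dx_1\wedge\dots\wedge dx_N)\neq0 .
\]
Let $\ord^{\log}_E\theta$ be its order along $E$ as a rational section of $\Omega^{N-1}(\log E)$. Choose $m$ such that $|mK_X|$ is birational, and let $V\subset\C(X)$ be the space of those $u$ for which $u\,(dx_1\wedge\dots\wedge dx_N)^m$ is regular. Write
\[
W(u_0,\dots,u_k)=\det(\partial^iu_j),\qquad b_k=m(k+1),\qquad c_k=b_k+\tfrac12k(k+1).
\]
The goal of this section is the following estimate.

\begin{proposition}\label{prop:key}
For all $u_0,\dots,u_k\in V$ and every prime divisor $E$ on a model,
\[
\ord_EW(u_0,\dots,u_k)+b_k\ord_E^{\log}\theta\ \ge\ -c_k\,P(E).
\]
\end{proposition}

\subsection{Time coordinates along a disc}
Fix a Hermitian metric on the line bundle $T_\F$. Cover $Z$ by finitely many compact subsets $Z_\alpha$ of coordinate charts, with a generator $\partial_\alpha$ of $T_\F$ near each. Choose $\rho>0$ such that, for $p\in Z_\alpha$, the \emph{plaque} $\tau\mapsto\exp(\tau\partial_\alpha)p$ is defined for $|\tau|\le\rho$, and is injective if $p\in Z^\circ$. This is possible by Gronwall's lemma: for small $\rho$ the velocity differs from its initial value by at most half its length.

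\begin{lemma}\label{lem:time}
There is $\rho_1>0$ such that every disc is a limit of discs $h$ with the following property. There is a holomorphic map $F(s,t)$ from a neighbourhood of $\overline\D\times\{0\}$ to $Z^\circ$, with $F(s,0)=h(s)$, such that
\begin{enumerate}
\item $F(s,\cdot)$ parametrizes the leaf through $h(s)$, and $\zeta(s):=\partial_tF(s,0)$ is a nowhere vanishing section of $h^*T_\F$;
\item if $|s|=1$ and $h(s)\in Z_\alpha$, then $F(s,t)=\exp(\tau(t)\partial_\alpha)h(s)$, where $\tau$ extends holomorphically to $|t|<\rho_1/\|\zeta(s)\|$ and satisfies $|\tau|<\rho$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $Y=Z\times\mathbb P^1$ the foliation whose leaves are those of $\F$ in the slices. The graph of the given disc is embedded and nowhere tangent to the leaves. By Royden's lemma \cite{Roy} it has a polydisc neighbourhood. Vector bundle extensions over a disc split, so after a fibrewise linear change of coordinates we obtain a transversal $T=\D_{1+\eta}\times\D_\eta^{n-1}$ containing the graph as $\overline\D\times\{0\}$.

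Suppose a fibre of $U_T$ has finite area. Then its leaf is closed in the regular locus, and by Bishop's theorem its closure is an algebraic curve. The fibre covers it with finite degree, so the curve is rational. Such fibres therefore lie over a countable union of proper analytic subsets of $T$. Also, the indeterminacy locus of $\Pi$ has dimension at most $n-1$. Thus, for almost every $a\in\D_\eta^{n-1}$ and all but countably many radii $R$, the disc $S=\overline\D_R\times\{a\}$ satisfies (a) and (b). Take $a$ near $0$ and $R$ near $1$.

The closed plaques through the points of $S$ lift injectively to the fibres of $U_S$, and these lifts form a compact set. Apply Theorem~\ref{thm:bru} to its part over $\partial S$. By compactness, $\Omega$ also contains the plaques over $|s|=R'$ for all $R'<R$ close to $R$.

The Levi foliation of the boundary of $\Omega$ extends to a holomorphic foliation transverse to the fibres. Over a disc $\Delta$ of radius between $R'$ and $R$, it identifies a neighbourhood of this boundary with the product of $\Delta$ and an annulus. Attach $\Delta\times\D$ to $\Omega|_\Delta$ along this neighbourhood. The result is a proper submersion with fibres $\mathbb P^1$, hence is $\Delta\times\mathbb P^1$. Send the marked section to $0$ and the centre of the attached discs to $\infty$. This gives a holomorphic function $t$ on $\Omega|_\Delta$ which is injective on each fibre.

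Let $F$ be the map to $Z$ in the coordinates $(s,t)$, with $s$ rescaled so that $R'=1$. For $|s|=1$, the function $t$ is univalent on the plaque $|\tau|<\rho$. Its derivative at $0$ is comparable to $\|\zeta(s)\|^{-1}$, with constants depending only on the $\partial_\alpha$. Koebe's one-quarter theorem now gives (2).
\end{proof}

For $u\in V$, contract the pullback of the corresponding pluricanonical form with $\partial_tF$ in each of its $m$ factors. This gives an element of $(\Lambda^{N-1}N_\F^*)^{\otimes m}$ at $F(s,t)$. Transport it to $h(s)$ by linear holonomy, and expand the result as
\[
\Theta_u(s,t)=\sum_{i\ge0}\Theta_{u,i}(s)\,t^i .
\]
Each $\Theta_{u,i}$ is a holomorphic section of $h^*\mathcal V$, where $\mathcal V=(\Omega_Z^{N-1})^{\otimes m}$. The point of this construction is that $\mathcal V$ does not depend on $i$. Choose the ample divisor $A$ so that $\mathcal V^*\otimes A$ is globally generated, and give it a positively curved metric.

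\begin{lemma}\label{lem:taylor}
For $h$ as in Lemma~\ref{lem:time}, there is a constant $C$ independent of $h$ and $i$ such that
\[
\log\|\Theta_{u,i}(0)\|\le(i+m)\big(T_h(K_\F)+\log\|\zeta(0)\|+C\big)+T_h(A).
\]
\end{lemma}

\begin{proof}
Let $|s|=1$ and $|t|\le\rho_1/(2\|\zeta(s)\|)$. Then $|\tau'(t)|\le C\|\zeta(s)\|$. The flows $\exp(\tau\partial_\alpha)$ have uniformly bounded differentials, so $\|\Theta_u(s,t)\|\le C\|\zeta(s)\|^m$. Cauchy's estimate gives $\|\Theta_{u,i}(s)\|\le(C\|\zeta(s)\|)^{i+m}$. Pair $\Theta_{u,i}$ with generating sections of $\mathcal V^*\otimes A$ and apply \eqref{eq:jensen}, noting that $\oint\log\|\zeta\|=T_h(K_\F)+\log\|\zeta(0)\|$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Fix an integer $j\ge1$ and put $\sigma_j=\sigma_E(K_\F+\frac1jA)$. Take a general point of $E$, and rational functions $z,q_1,\dots,q_{n-1}$ forming coordinates centred there, with $E=\{z=0\}$.

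Multiplying $\partial$ by a rational function $e$ multiplies $W\theta^{b_k}$ by $e^{c_k}$. For this proof we may therefore replace $\partial$ by a generator of $T_\F$ at the image of our point in $Z$. Let $\delta=(\delta_1,\dots,\delta_{N-1})$ be any tuple chosen among the vector fields $z\partial_z,\partial_{q_1},\dots,\partial_{q_{n-1}}$ with $\theta(\delta)\ne0$. Since $\sigma_j\to\sigma_E(K_\F)$, it suffices to prove
\begin{equation}\label{eq:goal}
\ord_E\big(W(u_0,\dots,u_k)\,\theta(\delta)^{b_k}\big)\ge c_k\sigma_j .
\end{equation}

\subsubsection*{Step 1: A valued field}
We use Robinson's asymptotic field \cite{LR}. Fix a non-principal ultrafilter on $\mathbb N$. For a complex sequence $a=(a_l)$, let $v(a)$ be the limit of $-\frac1l\log|a_l|$ along it, and call $a$ \emph{moderate} if $v(a)>-\infty$. Moderate sequences, modulo those with $v=+\infty$, form a field $\K$ with a real valuation $v$ that is trivial on $\C$.

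Consider the points
\[
p_l=(e^{-l},\,1/l,\,1/\log l,\,1/\log\log l,\dots).
\]
A non-zero convergent power series is asymptotic at $p_l$ to its lexicographically first term. Hence $g\mapsto(g(p_l))$ embeds $\C(Z)$ in $\K$, and $v$ restricts to $\ord_E$. Moving $p_l$ by at most $e^{-l^2}$ does not change this embedding.

The derivations $\delta_i$ extend to a valued extension of $\K$ in such a way that
\begin{equation}\label{eq:der}
v(\delta_ia)\ge v(a)\quad\text{for all }a .
\end{equation}
Indeed, $v$ is trivial on $\C(q_1,\dots,q_{n-1})$ and the residue characteristic is zero. By Kaplansky's theorem \cite{Kap}, the algebraic closure of $\K$ embeds in a Hahn series field $\kappa((z^{\mathbb R}))$, with $\C(q_1,\dots,q_{n-1})\subset\kappa$ and $z$ mapping to $z$. Let $z\partial_z$ act termwise. Extend each $\partial_{q_i}$ to $\kappa$ and let it act on coefficients. These derivations agree with the given ones on $\C(z,q_1,\dots,q_{n-1})$, and hence on its finite extension $\C(Z)$. From now on $\K$ denotes this Hahn field.

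\subsubsection*{Step 2: Convergence on a large disc}
Apply Lemma~\ref{lem:pol} to $jK_\F+A$, and then Lemma~\ref{lem:time}. After an arbitrarily small move of $p_l$, we get discs $h_l$ centred at $p_l$, with parametrizations $F_l$, such that
\begin{equation}\label{eq:small}
j\,T_{h_l}(K_\F)+T_{h_l}(A)\le-j\sigma_jl+O(1).
\end{equation}
Rescale $t$ so that $\zeta(0)=\partial(p_l)$. Then $F_l(0,t)=\exp(\tau_l(t)\partial)p_l$ with $\tau_l(t)=t+O(t^2)$.

A multiple of $2jK_\F+A$ has a non-zero section, so \eqref{eq:jensen} gives $2jT_{h_l}(K_\F)+T_{h_l}(A)\ge-O(l)$. Together with \eqref{eq:small}, this yields
\[
0\le T_{h_l}(A)\le O(l),\qquad T_{h_l}(K_\F)\le O(1).
\]
Evaluate the tensors $\Theta_{u,i}(0)$ attached to $h_l$ on $\delta(p_l)$ in each factor. By Lemma~\ref{lem:taylor} the resulting sequences are moderate. They define a series
\[
\Phi_u(t)=\sum_i\Phi_{u,i}\,t^i\in\K[[t]],\qquad \Phi_u(0)=u\,\theta(\delta)^m .
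\]
If $i+m\ge j$, then $T_{h_l}(A)\le\frac{i+m}jT_{h_l}(A)$. So Lemma~\ref{lem:taylor} and \eqref{eq:small} give
\[
v(\Phi_{u,i})\ge(i+m)\sigma_j\qquad(i+m\ge j).
\]

Fix a real number $\lambda<\sigma_j$. Every $\Phi_u$ then belongs to the algebra
\[
\mathcal T=\Big\{\sum a_it^i\in\K[[t]]:\ v(a_i)-i\lambda\to\infty\Big\}.
\]
This algebra carries the Gauss valuation $w(\sum a_it^i)=\min_i(v(a_i)-i\lambda)$. Let the $\delta_i$ act on coefficients. By \eqref{eq:der} and the quotient rule,
\begin{equation}\label{eq:gauss}
w(\delta_ig)\ge w(g),\qquad w(\partial_tg)\ge w(g)+\lambda\qquad\text{for }g\in\operatorname{Frac}\mathcal T .
\end{equation}

\subsubsection*{Step 3: The limiting arc}
Choose $u,u'\in V$ such that $g=u'/u$ has $\partial g\ne0$. For each large $l$, the quotient of the series attached to $u'$ and $u$ is $\sum_i\partial^ig(p_l)\,\tau_l(t)^i/i!$. We can solve recursively for the coefficients of $\tau_l$, dividing only by $\partial g(p_l)$ and $(u\theta(\delta)^m)(p_l)$. These coefficients are therefore moderate, and define $\tau(t)\in\K[[t]]$. We obtain a homomorphism
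\[
f\colon\C(Z)\to\K[[t]],\qquad f(g)=\sum_i\frac{\partial^ig}{i!}\,\tau(t)^i .
\]
It satisfies $f(u'/u)=\Phi_{u'}/\Phi_u$ for all non-zero $u,u'\in V$. As $|mK_X|$ is birational, $f(\C(X))\subset\operatorname{Frac}\mathcal T$.

Linear holonomy is induced by the differential of $\exp(\tau\partial)$ at fixed $\tau$. Consequently
\begin{equation}\label{eq:jac}
\Phi_u=f(u)\cdot\det\big(\partial_tf(x_a),\ \delta_1f(x_a),\ \dots,\ \delta_{N-1}f(x_a)\big)_{1\le a\le N}^{\,m}.
\end{equation}
Here $\delta_i$ also differentiates the coefficients of $\tau(t)$. This only adds a multiple of the first column, so it does not affect the determinant.

\subsubsection*{Step 4: The Schwarz lemma}
The valuation $w\circ f$ of $\C(X)$ is trivial on $\C$, so it has a centre on $X$. By the chain rule, the right-hand side of \eqref{eq:jac} depends only on the pluricanonical form, and not on the transcendence basis used to write it. Compute it in \'etale coordinates at this centre. The coordinates and the coefficient of the form are regular there, so their images under $f$ have $w\ge0$. Now \eqref{eq:gauss} gives $w(\Phi_u)\ge m\lambda$. In other words,
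\[
v(\Phi_{u,i})\ge(i+m)\lambda\qquad\text{for \emph{all} }i\ge0 .
\]

It follows that the Wronskian of $\Phi_{u_0},\dots,\Phi_{u_k}$ at $t=0$ has valuation at least $\sum_{i=0}^k(i+m)\lambda=c_k\lambda$. By \eqref{eq:jac} and $\tau'(0)=1$, this Wronskian equals $W(u_0,\dots,u_k)\,\theta(\delta)^{b_k}$. Letting $\lambda\to\sigma_j$ proves \eqref{eq:goal}.\qed

\section{Lower bounds for the numerical dimension}

\subsection{The general case}
We prove Theorem~\ref{thm:main}, with $\partial=d/dx$ again.

\subsubsection*{Step 1: A big divisor from Wronskians}
Choose generators $g_1,\dots,g_s$ of $\C(X)$, and $k_0$ such that $\C(Z)$ is finite over the field generated by the $\partial^kg_a$ with $k\le k_0$. Since $K_X$ is big, we can choose $m$ and $u\ne0$ so that $V$ contains $u,ux,\dots,ux^{k_0}$ and all $ug_a$.

For $k\le k_0$, define a divisor $\Lambda_k$ by
\[
\Lambda_k(E)=-\min_{u_i\in V}\ord_EW(u_0,\dots,u_k).
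\]
On a model resolving these linear systems, $\Lambda_k$ is base point free, and its formation commutes with further pullback. We have
\[
\frac{W(u,ux,\dots,ux^{k-1},ug_a)}{W(u,ux,\dots,ux^{k})}=\frac{\partial^kg_a}{k!}.
\]
Hence the free divisor $\Lambda=\sum_{k\le k_0}\Lambda_k$ defines a generically finite map, and is big. Put $b=\sum b_k$ and $c=\sum c_k$. Summing Proposition~\ref{prop:key} over $k$ gives
\begin{equation}\label{eq:sum}
b\,\ord_E^{\log}\theta\ge(\Lambda-cP)(E)\qquad\text{for every }E .
\end{equation}

\subsubsection*{Step 2: Restriction to complete intersections}
Let $D=K_\F+\varepsilon A$, with $\varepsilon>0$ rational, and fix one of its approximations $M_q$ which is big. Take a model carrying $M_q$ and $\Lambda$, on which a simple normal crossing divisor $B$ contains the poles of $\theta$ and the supports of $\Lambda$ and $P$.

Let $G$ be the divisor of $\theta$ as a rational section of $\Omega^{N-1}(\log B)$. Thus $\mathcal O(G)\subset\Omega^{N-1}(\log B)$, and \eqref{eq:sum} shows that $bG\ge\Lambda-cP$.

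For $0\le i\le n-N$, let $\Sigma$ be the intersection of $i$ general members of $|qM_q|$ and $n-N-i$ general members of $|\Lambda|$. Both systems are free and big. So $\Sigma$ is a smooth connected $N$-fold, $B|_\Sigma$ has simple normal crossings, and $\theta|_\Sigma\neq0$.

The Bogomolov--Sommese theorem \cite[Cor.~6.9]{EV} says that an invertible subsheaf of $\Omega^p_\Sigma(\log B|_\Sigma)$ has Iitaka dimension at most $p$. Therefore $G|_\Sigma$ is not big, and neither is $(\Lambda-cP)|_\Sigma$. We claim that
\begin{equation}\label{eq:step}
M_q^i\cdot\Lambda^{n-i}\le Nc\;P\cdot M_q^i\cdot\Lambda^{n-i-1}.
\end{equation}

Suppose not. Then the opposite strict inequality also holds for a nearby rational class $P'$ with $P'-P$ ample. This class is interior to the movable cone, so a multiple of it has no fixed components. The same is then true on a general $\Sigma$. By Lemma~\ref{lem:siu}, $(\Lambda-cP')|_\Sigma$ is big. Hence $(\Lambda-cP)|_\Sigma$ is big, a contradiction.

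\subsubsection*{Step 3: Conclusion}
The class $P_\sigma(D)-P$ is pseudo-effective. So \eqref{eq:mono} and \eqref{eq:step} give $s_i(D,\Lambda)\le Nc\,s_{i+1}(D,\Lambda)$ for $0\le i\le n-N$. Iterating, we find
\[
s_{n-N+1}(K_\F+\varepsilon A,\Lambda)\ \ge\ (Nc)^{-(n-N+1)}\,\Lambda^n>0 .
\]
The right-hand side does not depend on $\varepsilon$. Choose $a$ with $aA-\Lambda$ effective. Then $s_i(D,\Lambda)\le a^{n-i}s_i(D,A)$, and so $\nu(K_\F)\ge n-N+1$.\qed

\subsection{The case of surfaces}
We prove Theorem~\ref{thm:surf}. Here $n=r+1$, and $\nu(K_\F)\ge r$ by Theorem~\ref{thm:main}. As $K_\F$ is not big, equality holds.

We can thus choose $\varepsilon_l\to0$ and nef divisors $M_l\le K_\F+\varepsilon_lA$ on models, such that the images of $M_l^{n-1}$ in $N_1(Z)_{\mathbb R}$ converge to a class $\gamma\ne0$. For any divisor $D$ on $Z$, the estimate of \cite[Cor.~3.4]{BFJ} reads
\[
\vol(M_l+tD)\ge M_l^n+nt\,M_l^{n-1}\cdot D-Ct^2\qquad(0\le t\le1),
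\]
with $C$ independent of $l$. In the limit, $\vol(K_\F+tD)\ge nt\,D\cdot\gamma-Ct^2$. So if $D\cdot\gamma>0$, then $K_\F+tD$ is big for small $t>0$.

Let $\gamma'$ be a movable class with $K_\F\cdot\gamma'=0$. By the above, $D\cdot\gamma>0$ implies $D\cdot\gamma'\ge0$. Hence $\gamma'\in\mathbb R_{\ge0}\gamma$. A non-zero such class exists by the duality theorem of \cite{BDPP}, since $K_\F$ lies on the boundary of the pseudo-effective cone.\qed

\subsection{Concluding remarks}\label{sec:remarks}
Let $Z=X=C\times Y$, with $C$ a curve and both factors of general type, and let $\F$ be tangent to $C$. Then $\nu(K_\F)=1$, so equality holds in Theorem~\ref{thm:main}.

Equality also occurs in order two. The Fermat surface $\sum_{i=0}^3x_i^e=0$, with $e\ge5$, is an abelian cover of a plane branched along four lines. The preimages of lines are the solutions of an equation of order two. The isomorphism class of a general solution depends only on the cross-ratio of its four branch points. On a suitable model this cross-ratio is a morphism, and on its general fibre $\F$ is an isotrivial fibration with normal crossing fibres. The canonical class of that foliation is not big \cite{McQ}, so $K_\F$ is not big either.

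These examples are dominated by products. We do not know whether a surface of general type carrying an equation with non-big canonical class must be dominated by a quotient of the bidisc, as it is when the equation has order one.

\end{document}
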